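\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{cond}[thmintro]{Conditions}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}

\title[Flatness of smooth functions over regular functions]{An elementary proof of the flatness
of smooth functions over regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C11, 26E10; Secondary 16E40}

\begin{abstract}
Let $V$ be a real submanifold of a complex affine variety $\tilde V$, stable under a finite group
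$G$. Kazhdan and Solleveld proved that $C^\infty (V)^G$ is flat over $\mc O (\tilde V)^G$ when $V$
is real analytic and Zariski-dense and its tangent spaces are suitably placed. We give a short
proof that needs only calculus and textbook commutative algebra. It avoids the theorems of
{\L}ojasiewicz, Malgrange and Whitney, and it shows that $V$ need not be analytic.

Their comparison theorem for Hochschild homology then follows by dimension shifting.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $V$ be a smooth manifold embedded in a complex affine variety $\tilde V$, which may be
singular, and let a finite group $G$ act on $V$ by diffeomorphisms. Restriction makes the ring
$C^\infty (V)$ of complex-valued smooth functions into a module over the ring $\mc O (\tilde V)$
of regular functions. Kazhdan and Solleveld \cite{KaSo} studied this module and its
$G$-invariants under the following hypotheses, in which $T_v (\tilde V)$ is the Zariski tangent space.

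\begin{cond}\label{cond} \
\begin{itemize}
\item[(i)] The submanifold $V$ is real analytic, and its Zariski closure is $\tilde V$.
\item[(ii)] $G$ acts on the variety $\tilde V$, compatibly with its action on $V$.
\item[(iii)] The natural map $T_v (V) \otimes_\R \C \to T_v (\tilde V)$ is bijective at every $v \in V$.
\item[(iii')] That map is surjective at every $v \in V$, and the action on $V$ is free.
\end{itemize}
\end{cond}

Our goal is a simple proof of their main theorem \cite[Theorem B]{KaSo}. They also assume (i),
which turns out to be unnecessary.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:flat})} \\
Under (ii) and one of (iii), (iii'), the $\mc O (\tilde V)^G$-module $C^\infty (V)^G$ is flat.
\end{thmintro}

The prototype is Malgrange's theorem that smooth germs are flat over analytic germs
\cite[Corollary VI.1.12]{Mal}. It is derived from his theorem that finitely many analytic functions
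generate a closed module of smooth functions, a deep result which rests on the {\L}ojasiewicz
inequality and Whitney's extension theorem. The proof in \cite{KaSo} quotes that closedness theorem,
and combines it with Borel's theorem, Whitney's spectral theorem and a factorization of flat
functions from \cite{ToMe}. For complex manifolds Andersson \cite{And} found another proof of
flatness, by means of residue currents and resolution of singularities.

We use none of these results. The only analysis in our proof is Lemma \ref{lem:inverse}, which
approximately recovers a function $u$ from its product with a monic polynomial, by the method of
least squares. A telescoping series then shows that monic polynomials in separate variables form a
regular sequence on smooth functions, and Noether normalization turns that into flatness. The group
is handled by interpolation along its orbits. Closedness of ideals plays no role, and in fact it
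fails in the generality of Theorem \ref{thm:B}, see Section \ref{sec:ex}.

Several ideas in the proof are borrowed. Moderate and negligible sequences come from the theory of
generalized functions \cite{Col,Obe}. Controlling a quotient through rapidly convergent
approximations is a known technique, see \cite{BeKi} for a recent instance with one divisor.
The passage from regular sequences to flatness is the argument for big Cohen--Macaulay modules in
\cite[6.7]{HoHu}. The interpolation is Newton's, in a several-variable form akin to \cite{Ker}.

The principal application of flatness in \cite{KaSo} concerns a unital $\mc O (\tilde V)^G$-algebra $A$
of finite type, that is, finitely generated as a module. For real analytic $V$ one has the Fr\'echet algebra
\[
B = C^\infty (V)^G \underset{\mc O (\tilde V)^G}{\otimes} A .
\]
Extending scalars on both sides of a finitely generated $A$-bimodule $M$ produces a Fr\'echet
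$B$-bimodule $M_{sm}$.

\begin{thmintro}\label{thm:C}
\textup{(see Lemma \ref{lem:onesided} and Theorem \ref{thm:HH})} \\
Let $V$ be real analytic and assume (ii) and one of (iii), (iii'). For $A$ and $M$ as above, the natural map
\[
C^\infty (V)^G \underset{\mc O (\tilde V)^G}{\otimes} H_n (A,M) \longrightarrow H_n (B, M_{sm})
\]
is an isomorphism of Fr\'echet $C^\infty (V)^G$-modules. Under (iii) one may replace $M_{sm}$ by
$C^\infty (V)^G \otimes_{\mc O (\tilde V)^G} M$, whenever the latter is a Fr\'echet $B$-bimodule.
\end{thmintro}

The last sentence gives \cite[Theorem C]{KaSo}, whose formulation presupposes that bimodule
structure. For Theorem \ref{thm:C} we do quote Malgrange's closedness theorem, but only to know
that the modules obtained by extension of scalars are Fr\'echet spaces, as the statement requires.

\numberwithin{equation}{section}

\section{Approximate division by monic polynomials}
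\label{sec:div}

Let $U$ be open in a real Euclidean space, and let $z_1,\ldots,z_n \in C^\infty (U)$ have
$\C$-linearly independent differentials at every point. Their Jacobian matrix $Z$ has the smooth
right inverse $Z^* (Z Z^*)^{-1}$, whose columns are complex vector fields $D_1,\ldots,D_n$ with
$D_i z_l = \delta_{il}$. Thus $C^\infty (U)$ is an algebra over the polynomial ring
$P = \C [z_1,\ldots,z_n]$, and $D_i$ extends $\partial / \partial z_i$.

Fix a compact set $K \subset U$. We write $\| u \|_m$ for the supremum on $K$ of the absolute values
of the partial derivatives of $u$ of order at most $m$. The $P$-module
\[
E = E_K = \{ u \in C^\infty (U) : \mathrm{supp}\, u \subset K \}
\]
is complete for this increasing family of norms. In this section we show that it is flat.

\begin{lem}\label{lem:inverse}
Let $f \in P$ be monic of degree $d \geq 1$ in $z_i$, and let $N \geq 1$ be an integer. There exist
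linear maps $L_{N,j} : E \to E$ for $j = 1,2,\ldots$, and constants $C,m$ independent of $j$, such that
\[
\| L_{N,j} u \|_N \leq C j \, \| u \|_m \quad \text{and} \quad
\| u - L_{N,j} (f u) \|_N \leq C j^{-N} \| u \|_m \qquad (u \in E).
\]
These maps commute with multiplication by all polynomials that do not involve $z_i$.
\end{lem}
\begin{proof}
Put $D = D_i$, $q = d (N+1)^2$ and $m = N + q$. Define $r \in (0,1]$ by $r^{-d(N+1)} = j$, so that
$r^q = j^{-N-1}$.

Give $\C [t]$ the inner product for which the monomials are orthonormal. For a nonzero
$p \in \C[t]_{\leq d}$, multiplication by $p$ is an injective map $T_p : \C[t]_{<q} \to \C[t]_{<q+d}$.
Let $\lambda_p$ be its left inverse $(T_p^* T_p)^{-1} T_p^*$, followed by evaluation at $t = 0$.
This linear form on $\C[t]_{<q+d}$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_p (p h) = h(0) \qquad \text{for all } h \in \C[t]_{<q} .
\end{equation}
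As a function of $p \neq 0$ it is smooth and positively homogeneous of degree $-1$. Hence its
derivatives of order $s$ are $O(|p|^{-1-s})$.

To $u \in C^\infty (U)$ we attach the rescaled Taylor polynomial
\[
J u = \sum\nolimits_{\nu < q} \frac{(rt)^\nu}{\nu!} D^\nu u \; \in \; C^\infty (U)[t] .
\]
At every point of $U$, the polynomial $Jf$ has degree $d$ and leading coefficient $r^d$. So
$|Jf| \geq r^d$, while each partial derivative of $Jf$ is bounded on $K$ uniformly in $r$. By the chain rule
\begin{equation}\label{eq:bound}
\| \lambda_{Jf} \|_N = O \big( r^{-d(N+1)} \big) = O(j) .
\end{equation}
Define $L_{N,j} u = \lambda_{Jf} (J u)$, pointwise on $U$. This is a combination of the $D^\nu u$ with
smooth coefficients, so $L_{N,j}$ preserves $E$ and commutes with all functions killed by $D$. The first
estimate follows from \eqref{eq:bound}. For the second, \eqref{eq:lambda} gives
\[
u - L_{N,j} (fu) = \lambda_{Jf} \big( Jf \cdot Ju - J(fu) \big) .
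\]
By the Leibniz rule, $Jf \cdot Ju - J(fu)$ consists of the terms of $Jf \cdot Ju$ of degree at least $q$
in $t$. All of these contain a factor $r^q$, so their $\| \cdot \|_N$-norms are $O(j^{-N-1} \| u \|_m)$.
Apply \eqref{eq:bound} once more.
\end{proof}

We call a sequence $(a_j)_{j \geq 1}$ in $E$
\begin{itemize}
\item \emph{moderate} if there is an exponent $c$ such that $\| a_j \|_m = O(j^c)$ for every $m$,
\item \emph{negligible} if $\| a_j \|_m = O(j^{-s})$ for every $m$ and every $s$.
\end{itemize}
The implied constants may depend on $m$ and $s$. These sequences form $P$-modules
$\mc M \supset \mc N$, which are stable under the shift $j \mapsto j+1$. Summation is a $P$-linear map
$\mc N \to E$.

\begin{lem}\label{lem:cancel}
Let $f \in P$ be monic of positive degree in $z_i$, and let $I \subset P$ be an ideal generated by
polynomials $h_1,\ldots,h_l$ that do not involve $z_i$. If $a \in \mc M$ and $f a \in \mc N + I \mc M$,
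then $a \in \mc N + I \mc M$.
\end{lem}
\begin{proof}
Write $f a = w + \sum_\alpha h_\alpha b_\alpha$ with $w \in \mc N$ and $b_\alpha \in \mc M$. Since
$L_{N,j}$ commutes with the $h_\alpha$, we have for all $N$ and $j$
\begin{equation}\label{eq:split}
a_j = e_{N,j} + \sum\nolimits_\alpha h_\alpha L_{N,j} b_{\alpha,j}, \quad \text{where} \quad
e_{N,j} = a_j - L_{N,j}(f a_j) + L_{N,j} w_j .
\end{equation}
Let $c$ be an exponent that works for $a$ and all the $b_\alpha$. For fixed $N$, Lemma
\ref{lem:inverse} shows that all sufficiently large $j$ satisfy
\begin{equation}\label{eq:large}
\| e_{N,j} \|_N \leq j^{c+1-N} \quad \text{and} \quad
\| L_{N,j} b_{\alpha,j} \|_N \leq j^{c+2} \text{ for all } \alpha .
\end{equation}
Let $N(j)$ be the largest $N \leq j$ for which \eqref{eq:large} holds, or $1$ if there is none.
Then $N(j) \to \infty$, so $(e_{N(j),j})_j$ is negligible and $(L_{N(j),j} b_{\alpha,j})_j$ is
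moderate. Take $N = N(j)$ in \eqref{eq:split}.
\end{proof}

Now we remove the error terms.

\begin{lem}\label{lem:regular}
For $1 \leq i \leq k$, let $f_i \in \C [z_{k+1},\ldots,z_n][z_i]$ be monic of positive degree in $z_i$.
Put $I_i = (f_1,\ldots,f_i)$ and $I_0 = 0$. Then multiplication by $f_i$ is injective on $E / I_{i-1} E$.
\end{lem}
\begin{proof}
First we prove, by induction from the trivial case $i = 0$, that
\begin{equation}\label{eq:pure}
\mc N \cap I_i \mc M = I_i \mc N .
\end{equation}
Let $w \in \mc N$ lie in $f_i a + I_{i-1} \mc M$, where $a \in \mc M$. By Lemma \ref{lem:cancel},
$a \in w' + I_{i-1} \mc M$ for some $w' \in \mc N$. Then $w - f_i w'$ lies in
$\mc N \cap I_{i-1} \mc M = I_{i-1} \mc N$, so $w \in I_i \mc N$.

Next suppose that $u \in E$ and $f_i u \in I_{i-1} E$. Lemma \ref{lem:cancel} for the constant sequence
$u$ provides $b \in I_{i-1} \mc M$ such that $(u - b_j)_j$ is negligible. The sequence
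$(b_{j+1} - b_j)_j$ belongs to $\mc N \cap I_{i-1} \mc M$, hence to $I_{i-1} \mc N$ by
\eqref{eq:pure}. Summing it, we find
\[
u = b_1 + \sum\nolimits_{j \geq 1} (b_{j+1} - b_j) \; \in \; I_{i-1} E . \qedhere
\]
\end{proof}

The commutative algebra used from here on can be found in \cite{Eis}.

\begin{prop}\label{prop:poly}
The $P$-module $E$ is flat.
\end{prop}
\begin{proof}
We show by descending induction on $s \geq 1$ that $\Tor_s^P (X,E) = 0$ for all finitely generated
$P$-modules $X$. For $s > n$ this holds by Hilbert's syzygy theorem. Assume it for $s+1$. As $X$ has a
finite filtration with quotients $P / \mf p$ for prime ideals $\mf p$, we may take $X = P / \mf p$.

By Noether normalization, after a linear change of the $z_i$ the ring $P / \mf p$ is an integral
extension of $\C [z_{k+1},\ldots,z_n]$ for some $k$. Such a change preserves the independence of
the differentials. Integral equations for $z_1,\ldots,z_k$ provide $f_1,\ldots,f_k \in \mf p$ as in
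Lemma \ref{lem:regular}. They generate an ideal $I$ with $\dim P/I \leq n-k = \dim P / \mf p$.
Therefore $\mf p$ is minimal over $I$, hence associated to $P/I$, and there is an exact sequence
\[
0 \to P / \mf p \to P / I \to X' \to 0 .
\]
Being monic in separate variables, the $f_i$ form a regular sequence in $P$, so their Koszul complex
resolves $P/I$. By Lemma \ref{lem:regular} its tensor product with $E$ is still exact in positive
degrees. Thus both outer terms vanish in the exact sequence
\[
\Tor_{s+1}^P (X',E) \to \Tor_s^P (P / \mf p, E) \to \Tor_s^P (P/I, E) . \qedhere
\]
\end{proof}

\section{Flatness over regular functions and over their invariants}

We return to $V \subset \tilde V$, and abbreviate $R = \mc O (\tilde V)$ and $S = C^\infty (V)$.
Manifolds are second countable and have no boundary. We begin without the group.

\begin{prop}\label{prop:noG}
If $T_v (V)$ spans $T_v (\tilde V)$ over $\C$ for all $v \in V$, then $S$ is flat over~$R$.
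\end{prop}
\begin{proof}
Given $v \in V$, choose $z_1,\ldots,z_n \in R$ whose differentials form a basis of $T_v (\tilde V)^*$.
This makes $R$ an algebra over $P$. By Nakayama's lemma there is an $h \in R$ with $h(v) \neq 0$ such that
$R' = R[1/h]$ satisfies $\Omega_{R'/P} = 0$. By hypothesis the $dz_i$ remain $\C$-linearly independent on
$T_v (V)$. Pick a chart $U_v \subset V$ around $v$ on which they are independent and $h$ has no zeros.

For compact $K \subset U_v$, the $R'$-module $E_K$ is flat over $P$ by Proposition \ref{prop:poly}.
The kernel $\Delta$ of $R' \otimes_P R' \to R'$ is finitely generated and
$\Delta / \Delta^2 = \Omega_{R'/P} = 0$, so $\Delta$ is generated by an idempotent. Consequently the
functor $E_K \otimes_{R'} -$ on $R'$-modules is a direct summand of the exact functor $E_K \otimes_P -$.
Thus $E_K$ is flat over $R'$, and hence over $R$.

Let $R^p \xrightarrow{b} R^q \xrightarrow{a} R$ be exact. By the equational criterion for flatness,
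it suffices to show that every $u \in S^q$ with $a u = 0$ lies in $b S^p$. Choose a locally finite
partition of unity $(\chi_\alpha)$ such that each $K_\alpha = \mathrm{supp}\, \chi_\alpha$ is a compact
subset of some $U_v$. The flatness of $E_{K_\alpha}$ gives $\chi_\alpha u = b w_\alpha$ with $w_\alpha$
supported in $K_\alpha$. Then $u = b \sum_\alpha w_\alpha$.
\end{proof}

The group enters through part (b) of the next lemma. For linear actions on $\R^n$ that part goes
back to Po\'enaru \cite{Poe}, see \cite[Theorem 3.1]{KaSo}. We write $(x,y)$ for points of $V \times V$.

\begin{lem}\label{lem:interp} \
\begin{enumerate}[\textup{(}a\textup{)}]
\item Under (iii), the functions $a(y) - a(x)$ with $a \in R$ generate the ideal of all functions in
$C^\infty (V \times V)$ that vanish on the diagonal.
\item Under (iii) or (iii'), the multiplication map $S^G \otimes_\C R \to S$ is surjective.
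\end{enumerate}
\end{lem}
\begin{proof}
Let $a_1,\ldots,a_m$ generate the algebra $R$.

(a) We must write a function $F$ that vanishes on the diagonal as a smooth combination of the
$\delta_i = a_i (y) - a_i (x)$. By a partition of unity, this may be done locally. Near a point off the
diagonal some $\delta_i$ is invertible. Near $(v,v)$, Hadamard's lemma in real coordinates gives
\[
F = \sum\nolimits_l F_l \, (y_l - x_l) \quad \text{and} \quad
\delta_i = \sum\nolimits_l c_{il} \, (y_l - x_l) ,
\]
with smooth coefficients. At $(v,v)$ the matrix $(c_{il})$ represents the injection
$T_v (V) \otimes_\R \C \to T_v (\tilde V) \subset \C^m$. So it has a smooth left inverse nearby, and
the $y_l - x_l$ are combinations of the $\delta_i$.

(b) Let $Q$ be the subalgebra of $\mc C = C^\infty (V \times V)$ spanned by the $s(x) a(y)$ with
$s \in S$ and $a \in R$. For $g \in G$, let $J_g$ be the ideal of $Q$ generated by the $a(y) - a(gx)$.
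Given $f \in S$, we claim that there is an $F \in Q$ with
\begin{equation}\label{eq:interp}
F(x,gx) = f(gx) \qquad \text{for all } x \in V, \; g \in G .
\end{equation}
Suppose that (iii) holds. For any $H \in \mc C$, part (a) in the variables $(gx,y)$ shows that
$H(x,y) - H(x,gx) \in J_g \mc C$. Hence $\mc C = Q + J_g \mc C$ for every $g$. Substituting these
equalities into one another yields $\mc C = Q + (\prod_g J_g) \mc C$. Decompose $f(y)$ accordingly,
and let $F$ be the first summand.

Suppose that (iii') holds. For $g \neq g'$, the ideal $J_g + J_{g'}$ contains the unit
$\sum_i |a_i (gx) - a_i (g'x)|^2$ of $Q$. The Chinese remainder theorem provides an $F \in Q$ congruent
to $f(gx)$ modulo $J_g$, for every $g$. This proves the claim.

Write $F = \sum_l s_l (x) b_l (y)$ with $s_l \in S$ and $b_l \in R$. Then \eqref{eq:interp} says that
$f(x) = \sum_l s_l (g^{-1} x) b_l (x)$ for every $g \in G$. Average over $g$.
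\end{proof}

\begin{thm}\label{thm:flat}
Suppose that (ii) and one of (iii), (iii') from Conditions \ref{cond} are satisfied.
Then $S^G$ is a flat $R^G$-module.
\end{thm}
\begin{proof}
For an $R$-module $X$ with a compatible $G$-action, put $\Phi (X) = (S \otimes_R X)^G$.
This functor has three properties.
\begin{enumerate}[(1)]
\item It is exact, by Proposition \ref{prop:noG} and averaging over $G$.
\item If $X = R \otimes_{R^G} Y$ for an $R^G$-module $Y$, then $X^G = Y$ and
$\Phi (X) = S^G \otimes_{R^G} Y$, again by averaging.
\item If $X^G = 0$, then $\Phi (X) = 0$. Indeed, by Lemma \ref{lem:interp}.b, $S \otimes_R X$ is spanned
by tensors $s \otimes x$ with $s \in S^G$, and each of these has average zero.
\end{enumerate}
Let $Y \subset Y'$ be $R^G$-modules, and let $X$ be the kernel of
$R \otimes_{R^G} Y \to R \otimes_{R^G} Y'$. By (2) we have $X^G = 0$. By (1) and (2) the kernel of
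$S^G \otimes_{R^G} Y \to S^G \otimes_{R^G} Y'$ is $\Phi (X)$, which vanishes by (3).
\end{proof}

\section{Hochschild homology of finite type algebras}

Throughout this section $V$ is real analytic, and (ii) and one of (iii), (iii') hold. Then the same is
true for $V \times V \subset \tilde V \times \tilde V$ with the group $G \times G$. We write $\hot$ for
the completed projective tensor product, and put $R_1 = R^G$, $S_1 = S^G$,
\[
R_2 = R_1 \otimes R_1 = \mc O (\tilde V \times \tilde V)^{G \times G}, \qquad
S_2 = S_1 \hot S_1 = C^\infty (V \times V)^{G \times G} .
\]
By Theorem \ref{thm:flat}, $S_i$ is flat over the Noetherian ring $R_i$ for $i = 1,2$.
Two classical results take care of the topologies.
\begin{itemize}
\item[(M)] On a real analytic manifold $W$, finitely many analytic maps $W \to \C^q$ generate a closed
submodule of $C^\infty (W)^q$. See \cite[Chapter VI]{Mal} or \cite[Corollaire VI.1.8]{Tou}.
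\item[(N)] For a nuclear Fr\'echet space $Z$, the functor $- \hot Z$ preserves short exact sequences
of Fr\'echet spaces. See \cite[Appendix 1]{EsPu}, and \cite[\S 4]{Tay} for its use in homological algebra.
\end{itemize}
For a $q \times p$ matrix $b$ over $R_1$, averaging shows that $b S_1^p = S_1^q \cap b S^p$, which is
closed by (M). The same works for $R_2$. So, as observed in \cite{KaSo}, for every finitely generated
$R_i$-module $Y$ the quotient topology makes $S_i \otimes_{R_i} Y$ a nuclear Fr\'echet space. All
$S_i$-linear and $S_i$-bilinear maps between such modules are continuous, because they lift to free modules.

Let $A$ be a unital $R_1$-algebra of finite type and put $B = S_1 \otimes_{R_1} A$. The algebra
$A^e = A \otimes A^{op}$ is finitely generated as $R_2$-module, hence Noetherian. Applying (N) to a finite
presentation of $B$, in each of the two factors, we get
\[
B^e := B \hot B^{op} = S_2 \otimes_{R_2} A^e .
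\]
A finitely generated $A$-bimodule $M$ thus gives rise to the Fr\'echet $B$-bimodule
\[
M_{sm} = S_2 \otimes_{R_2} M = B^e \otimes_{A^e} M .
\]
We first compare it with the coefficient module used in \cite{KaSo}.

\begin{lem}\label{lem:onesided}
Assume (iii).
\begin{enumerate}[\textup{(}a\textup{)}]
\item The kernel of the multiplication map $S_2 \to S_1$ is generated, as an ideal, by the elements
$a \otimes 1 - 1 \otimes a$ with $a \in R_1$.
\item Suppose that the left $B$-action and the right $A$-action on $M_1 = S_1 \otimes_{R_1} M$ are part
of a Fr\'echet $B$-bimodule structure. (This is automatic if the two actions of $R_1$ on $M$ agree, for
instance if $M = A$.) Then the natural map $\iota : M_1 \to M_{sm}$ is an isomorphism of Fr\'echet
$B$-bimodules.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $G$ act diagonally on $X = R \otimes \C [G]$. The formula $a \mapsto \sum_g g(a) \otimes g$
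identifies $R$ with $X^G$ and $S$ with $\Phi (X)$. The kernel and the cokernel of
$R \otimes_{R^G} X^G \to X$ have no nonzero invariants. So properties (1)--(3) of $\Phi$ show that
multiplication $S^G \otimes_{R^G} R \to S$ is bijective. Using this for $V \times V$, and then
Lemma \ref{lem:interp}.a, we obtain
\[
S_2 \otimes_{R_2} R \; \cong \; C^\infty (V \times V) \otimes_{R \otimes R} R \; \cong \; S .
\]
The composite sends $F \otimes a$ to $x \mapsto F(x,x) a(x)$, so it is equivariant for the actions of $G$
on $R$ and on $S$. On invariants it reads $S_2 \otimes_{R_2} R_1 \cong S_1$, which is the assertion.

(b) Since $M$ has countable dimension, Baire's theorem and the open mapping theorem show that the left
module $M_1$ is a topological quotient of some $S_1^q$. Hence $\iota$ is continuous. It is left $B$-linear
and right $A$-linear. For $\xi \in M_1$, the continuous linear map
\[
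S_2 \to M_{sm}, \qquad s \otimes s' \mapsto \iota (\xi s) s'
\]
therefore kills all multiples of $a \otimes 1 - 1 \otimes a$, for $a \in R_1$. By (a) it kills
$s \otimes 1 - 1 \otimes s$ for $s \in S_1$, which means that $\iota (\xi s) = \iota (\xi) s$. So $\iota$
is $B^e$-linear. The map $M \to M_1$ extends to a $B^e$-linear map $M_{sm} \to M_1$, and this is inverse
to $\iota$ because $M$ generates both modules. The open mapping theorem finishes the proof.
\end{proof}

The Hochschild homology $H_n (A,M)$ is computed by the Hochschild complex $M \otimes A^{\otimes *}$, and
$H_n (B,M_{sm})$ by its completed version $C_* = M_{sm} \hot B^{\hat\otimes *}$. The rings $R_1$ and $S_1$
act on these complexes, by left multiplication on the coefficients. The evident chain map induces an
$S_1$-linear map
\[
\theta_n (M) : S_1 \otimes_{R_1} H_n (A,M) \longrightarrow H_n (B,M_{sm}) .
\]

\begin{thm}\label{thm:HH}
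For every finitely generated $A$-bimodule $M$ and every $n \geq 0$, the natural map $\theta_n (M)$ is an
isomorphism of Fr\'echet $S_1$-modules.
\end{thm}
\begin{proof}
A short exact sequence of finitely generated $A$-bimodules induces long exact sequences on both sides,
compatible with $\theta_*$. On the left this uses the flatness of $S_1$, and on the right it uses the
flatness of $S_2$ and (N). For $M = A^e$ the two Hochschild complexes are the bar resolutions of $A$ and
$B$. So in that case both sides vanish for $n > 0$, and $\theta_0$ is the identity of $B$.

Both functors in degree $0$ are right exact, hence $\theta_0 (M)$ is bijective for all $M$. For $n > 0$,
choose an exact sequence $0 \to M' \to F \to M \to 0$ with $F$ free of finite rank over $A^e$. On either
side, the value at $M$ in degree $n$ is the kernel of the map induced by $M' \to F$ in degree $n-1$. By
induction $\theta_n (M)$ is bijective. The same induction shows that $H_n (A,M)$ is finitely generated
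over $R_1$, so the domain of $\theta_n (M)$ is a Fr\'echet space.

Let $Z_n \subset C_n$ be the closed subspace of cycles. Cycles that represent generators of $H_n (A,M)$
define a continuous map $S_1^q \to Z_n$. Together with the boundary map it gives a surjection of Fr\'echet
spaces $S_1^q \oplus C_{n+1} \to Z_n$, which is open. Hence $S_1^q \to H_n (B,M_{sm})$ is continuous and
open, and $\theta_n (M)$ is a homeomorphism.
\end{proof}

\section{Special cases}
\label{sec:ex}

Our first example separates flatness from closedness. Let $\phi (x) = e^{-1/x^2}$, with $\phi (0) = 0$,
and take $G = 1$ and
\[
V = \{ (x, y + i \phi (x)) : x,y \in \R \} \; \subset \; \tilde V = \C^2 .
\]
Condition (iii) holds, so $C^\infty (V)$ is flat over $\C [z_1,z_2]$. The function $\phi$ is a limit of
smooth functions that vanish near $x = 0$, and these are multiples of $z_2 = y + i \phi (x)$. But $\phi$
itself is not, because $\phi / z_2$ equals $-i$ on one punctured axis and $0$ on the other. Thus
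$z_2 C^\infty (V)$ is not closed. Taking $A = \C [z_1,z_2] / (z_2)$, we also see that analyticity cannot
simply be dropped from Theorem \ref{thm:C}.

Next let $V$ be the unit circle in $\tilde V = \C$, again with $G = 1$. Here (i), (ii) and (iii) hold.
However, $\C [z]$ is not dense in $C^\infty (V)$, since $f \mapsto \oint f \, dz$ kills all polynomials.
So the density asserted in \cite[Lemma 2.2.a]{KaSo} needs a further hypothesis. This does not affect the
comparison theorem, as Lemma \ref{lem:onesided}.a takes its place.

Finally, let $V = \R \subset \tilde V = \C$, $A = \C [x]$ and $M = A^e = \C [x,y]$. Then $1 + y^2$ does
not act invertibly on $C^\infty (\R) \otimes_A M = C^\infty (\R)[y]$, so the right action of $A$ does not
extend to $B = C^\infty (\R)$. This explains the proviso in Lemma \ref{lem:onesided}.b. Theorem
\ref{thm:HH} still applies, with $M_{sm} = C^\infty (\R^2)$.

\end{document}
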